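\documentclass[aps,prd,preprint,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Little Higgses from the Seven-Sphere and the Nine-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $SO(8)/SO(7)$ and $SO(10)/SO(9)$ sigma models in which a single Higgs doublet has a tree-level quartic coupling and no one-loop quadratic divergence in its mass. The other scalars are one real triplet in the first model and five neutral singlets in the second. The smallest coset previously known to allow such a quartic has twelve Goldstone bosons, and both of our spectra had been argued to be impossible. We prove that a quartic protected by symmetries needs at least seven Goldstone bosons, or nine if there is no triplet, and that the coset with seven is unique up to a $Z_2$ quotient. Both models admit gauge and top sectors with finite one-loop potentials. The second also has a renormalizable completion with only neutral partners, in which quadratic divergences affect only the symmetry-breaking scale, to all loop orders.
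\end{abstract}

\maketitle

\section{Introduction}

A Higgs boson that is a pseudo-Goldstone boson~\cite{KG} can be much lighter than the cutoff $\Lambda$. Its expectation value $v$ is naturally below the decay constant $f$ if it has a quartic coupling that does not bring a comparable mass term with it. Little Higgs theories~\cite{ACG,ACKN} arrange this by collective breaking. The potential is a sum of terms, each of which leaves the Higgs an exact Goldstone boson, and the quartic appears when a heavier scalar is integrated out.

Low, Skiba and Smith~\cite{LSS} showed that the heavier scalar can be neutral. Their $SU(6)/Sp(6)$ model has fourteen Goldstone bosons, of which two doublets and a complex singlet are uneaten. They also raised the problem of understanding models with a simple global symmetry group in general. Two later papers addressed it.

Schmaltz and Thaler~\cite{ST} found that a singlet which no symmetry protects acquires a quadratically divergent tadpole, and that this brings back the divergence in the Higgs mass. They concluded that a model with one doublet must contain an electroweak triplet. They also asked for a one-doublet model built on a real triplet and free of dangerous singlets, or a proof that there is none. Hook and Wacker~\cite{HW} then surveyed the cosets of simple groups. They listed four candidate spectra with seven or ten scalars, concluded that none can be realized without additional fields, and identified $SU(5)/(SU(3)\times SU(2)\times U(1))$, with twelve, as the smallest viable coset. As far as we know these conclusions have not been revised. Later collective quartics use two doublets~\cite{Bestest,CC}, and other proposals rely on loops of electroweak triplet fermions~\cite{CGMS} or on spurions of high rank~\cite{DMS}.

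In this article we show that both conclusions are too strong, and we find the true minima. A collective quartic exists on $SO(8)/SO(7)$, whose seven Goldstone bosons are a doublet and a real triplet. This supplies the model requested in Ref.~\cite{ST}. Another exists on $SO(10)/SO(9)$, with one doublet and five neutral singlets, so the second doublet of Ref.~\cite{LSS} can be removed without introducing a triplet. We prove that seven and nine cannot be lowered when the tadpoles are forbidden by symmetries. We also realize the three ten-scalar spectra of Ref.~\cite{HW}, including that of Ref.~\cite{LSS}, on $SU(6)/U(5)$.

The two models are presented in Sections~\ref{sec:triplet} and \ref{sec:singlet}, and the lower bounds are proved in Section~\ref{sec:min}. Sections~\ref{sec:gauge} and \ref{sec:top} add gauge and top partners by known methods. Section~\ref{sec:uv} treats the vacuum and gives the renormalizable completion. Section~\ref{sec:pheno} describes the main signatures and the limitations of the models.

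\section{The triplet model}
\label{sec:triplet}

Both models are built from a real $N$-vector $\Phi$ with $\Phi^2=f^2$ and Lagrangian $\frac12(\partial\Phi)^2-V$. The quadratically divergent part of the one-loop potential~\cite{CW,AJM} is
\begin{equation}
\frac{\Lambda^2}{32\pi^2}\,\Delta V ,
\label{eq:quad}
\end{equation}
where $\Delta$ is the Laplacian on the sphere. On a homogeneous polynomial $P$ of degree $d$ it is related to the flat Laplacian by
\begin{equation}
\Delta P=\nabla^2P-\frac{d(d+N-2)}{f^2}\,P .
\label{eq:lap}
\end{equation}
We write the Higgs doublet $H$ also as a real four-vector $h$, with $H^\dagger H=h^2/2$. Each model has positive parameters $\lambda_1$, $\lambda_2$ and $m^2$, and we set $\lambda_\pm=\lambda_1\pm\lambda_2$.

Take $N=8$ and let $\Phi=(h,\phi^a,\sigma)$ consist of the doublet, a real triplet of zero hypercharge, and a singlet with $\langle\sigma\rangle=f$. These fields fill a traceless Hermitian matrix,
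\begin{equation}
\hat\Phi=\begin{pmatrix}\phi^a\tau^a/\sqrt2-\sigma/\sqrt6 & H\\ H^\dagger & 2\sigma/\sqrt6\end{pmatrix},
\qquad {\rm tr}\,\hat\Phi^2=f^2 .
\end{equation}
Conjugation of $\hat\Phi$ defines a subgroup $SU(3)_1\subset SO(8)$ that contains the electroweak group. The reflection $\phi\to-\phi$ maps it to a second such subgroup, $SU(3)_2$. The cubic invariants of the two are $C_1=\sqrt6\,{\rm tr}\,\hat\Phi^3$ and its reflection,
\begin{equation}
C_{1,2}=\sigma^3-3\sigma\phi^2+3\sigma H^\dagger H\pm3\sqrt3\,\phi\cdot J,
\qquad J^a=H^\dagger\tau^aH .
\label{eq:cubic}
\end{equation}
This polynomial is one of Cartan's isoparametric cubics~\cite{Cartan}. We choose the potential
\begin{equation}
V_7=\frac{2f}{3}\left[\lambda_1(f^3-C_1)+\lambda_2(f^3-C_2)\right]+\frac12m^2\phi^2 .
\label{eq:V7}
\end{equation}

Each term alone leaves $H$ an exact Goldstone boson. The eigenvalues of $\hat\Phi$ can be written as $\sqrt{2/3}\,f\cos(\alpha+2\pi k/3)$ with $k=0,1,2$, so that $C_1=f^3\cos3\alpha$. The first term is therefore non-negative, and it vanishes on the $SU(3)_1$ orbit of the vacuum. This orbit is a $CP^2$ whose tangent directions are $H$. The second term behaves in the same way under $SU(3)_2$. The third preserves an $SO(5)$ acting on $(h,\sigma)$.

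To find the quartic we eliminate $\sigma$, counting $\phi$ as order $H^2/f$:
\begin{equation}
\sigma=f-\frac{H^\dagger H}{f}-\frac{\phi^2}{2f}-\frac{(H^\dagger H)^2}{2f^3}+\cdots .
\end{equation}
On the sphere $C_{1,2}=\sigma(f^2+H^\dagger H-4\phi^2)\pm3\sqrt3\,\phi\cdot J$. Using $J^2=(H^\dagger H)^2$ we obtain
\begin{equation}
V_7=\lambda_1\big(\sqrt3f\phi-J\big)^2+\lambda_2\big(\sqrt3f\phi+J\big)^2+\frac12m^2\phi^2+O(H^6/f^2).
\label{eq:V7exp}
\end{equation}
The triplet has $m_\phi^2=6\lambda_+f^2+m^2$. With $\kappa=m^2/(6f^2)$, integrating it out gives $\sqrt3f\phi=\lambda_-J/(\lambda_++\kappa)$ and leaves $\lambda(H^\dagger H)^2$, where
\begin{equation}
\lambda=\frac{4\lambda_1\lambda_2+\kappa\lambda_+}{\lambda_++\kappa}.
\end{equation}

The cubics satisfy $\nabla^2C_i=6\sigma-18\sigma+12\sigma=0$, so Eq.~(\ref{eq:lap}) gives
\begin{equation}
\Delta C_i=-\frac{27}{f^2}\,C_i,\qquad \Delta\phi^2=6-\frac{16}{f^2}\,\phi^2 .
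\label{eq:div7}
\end{equation}
Apart from a constant, the quadratic divergence only rescales $\lambda_1$, $\lambda_2$ and $m^2$. It produces no Higgs mass, and there is no singlet Goldstone boson that could acquire a tadpole.

Ref.~\cite{HW} discards the cosets $SO(2n)/SO(2n-1)$ on the ground that their doublet generators commute into a singlet. For the embedding used here, $SO(7)$ contains a doublet of generators connecting $h$ with $\phi$, and its commutator with the Higgs generators gives the triplet.

\section{The singlet model}
\label{sec:singlet}

Now take $N=10$ and $\Phi=(h,s,\eta,\sigma)$, where $s$ has four real components and $\langle\sigma\rangle=f$. The electroweak group acts on $h$ alone. Define
\begin{equation}
X=\frac12(h^2-s^2),\qquad Q_{1,2}=X\pm\eta\sigma ,
\end{equation}
and choose the potential
\begin{equation}
V_9=\lambda_1Q_1^2+\lambda_2Q_2^2+\frac12m^2s^2 .
\label{eq:V9}
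\end{equation}
In terms of $u_\pm=(\sigma\pm\eta)/\sqrt2$ we have $2Q_1=(h^2+u_+^2)-(s^2+u_-^2)$, and $Q_2$ has $u_+$ and $u_-$ interchanged. The first two terms thus preserve two different $O(5)\times O(5)$ subgroups, each of which shifts $h$. Both terms are also invariant under
\begin{equation}
Z:\qquad h\leftrightarrow s,\qquad \eta\to-\eta ,
\label{eq:Z}
\end{equation}
which fixes the vacuum and reverses the sign of each $Q_i$. This symmetry forbids terms linear in $Q_i$. It also forbids a small relative rotation of the two operators in the $(\eta,\sigma)$ plane, so their alignment is not a tuning. The third term preserves $O(6)\times O(4)$, with $O(6)$ acting on $(h,\eta,\sigma)$. It too leaves $h$ a Goldstone boson, and it gives $\eta$ no tadpole.

Completing the square gives the exact form
\begin{equation}
V_9=\lambda_+\Big(\eta\sigma+\frac{\lambda_-}{\lambda_+}X\Big)^2+\lambda X^2+\frac12m^2s^2,
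\qquad \lambda=\frac{4\lambda_1\lambda_2}{\lambda_1+\lambda_2}.
\label{eq:V9sq}
\end{equation}
The singlets have $m_\eta^2=2\lambda_+f^2$ and $m_s^2=m^2$, and both may be of order $f^2$. Below these masses only $H$ remains, with potential $\lambda(H^\dagger H)^2$.

To compute the divergence, write $Q_i=\frac12\Phi^TA_i\Phi$. Since $A_i^2=1$, we have $\nabla^2Q_i^2=2f^2+2Q_i\,{\rm tr}A_i$. The second term is the dangerous tadpole of Ref.~\cite{ST}. Here ${\rm tr}A_i=0$, and so
\begin{equation}
\Delta Q_i^2=2f^2-\frac{48}{f^2}\,Q_i^2,\qquad \Delta s^2=8-\frac{20}{f^2}\,s^2 .
\label{eq:div9}
\end{equation}
Once again the three couplings are only rescaled.

The cancellation can be checked diagram by diagram. The potential contains $\lambda_+(h^4/4-\eta^2h^2-s^2h^2/2)$. In units of $\lambda_+h^2\Lambda^2/(32\pi^2)$, the loops of $h$, $\eta$ and $s$ contribute
\begin{equation}
6-2-4=0 .
\end{equation}
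Deleting $s$ gives the $SO(6)/SO(5)$ example of Ref.~\cite{ST}, and the first two entries reproduce the ratio $3:-1$ found there. The argument of that paper takes $\eta$ to couple to $H^\dagger H$ alone, in which case $\eta$ can carry no charge. Here it couples to $X$, which is odd under $Z$. The gauge and Yukawa couplings break $Z$, but they will preserve $\eta\to-\eta$. A tadpole therefore needs two different couplings, just as the Higgs mass does.

The logarithmic divergence shows the effect of making $s$ heavy. At $s=0$, and to first order in $h^2$ and $\eta$, the entries of the scalar mass matrix that contribute to ${\rm tr}M_S^4$ are
\begin{equation}
M^2_{\eta\eta}=2\lambda_+(f^2-h^2),\quad M^2_{\eta h}=2\lambda_-fh,\quad M^2_{ss}=m^2-\lambda_+h^2-2\lambda_-f\eta .
\end{equation}
They give ${\rm tr}M_S^4={\rm const}-32\lambda_1\lambda_2f^2h^2-8m^2(\lambda_+h^2+2\lambda_-f\eta)$. We insert this in $-{\rm tr}M_S^4\log(\Lambda^2/M^2)/(64\pi^2)$, where $M$ is the scale of the singlet masses, and set $f\eta=-\lambda_-h^2/(2\lambda_+)$. The coefficient of $H^\dagger H$ is then
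\begin{equation}
\mu_s^2=\frac{\lambda}{8\pi^2}\,(m_\eta^2+2m^2)\log\frac{\Lambda^2}{M^2},
\end{equation}
which is the usual size in a little Higgs theory.

\section{The smallest cosets}
\label{sec:min}

We first say precisely what is being minimized. Let $\mathcal M$ be a compact connected coset with an invariant metric and compact symmetry group $G$, which may be disconnected and is taken to act faithfully. The electroweak group lies in $G$ and fixes a point $p$. The potential is a sum $V=\sum_iV_i$ of smooth terms. Each $V_i$ is invariant under a closed subgroup $K_i\subset G$ that contains the electroweak group. Let $T_i$ and $N_i$ be the tangent and normal spaces at $p$ to the orbit $K_i\,p$, and let $L_i\subset K_i$ be the stabilizer of $p$. We say that $V$ gives a \emph{protected quartic} if three conditions hold.
\begin{enumerate}
\item[(i)] A space $\mathcal D$ of one or more $SU(2)$ doublets lies in every $T_i$.
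\item[(ii)] No nonzero vector of $N_i$ is fixed by $L_i$.
\item[(iii)] For some $h\in\mathcal D$, in normal coordinates centered at $p$,
\begin{equation}
V_4(h)\equiv\inf_z\,\lim_{t\to0}\,\frac{V(th+t^2z)-V(0)}{t^4}>0 .
\label{eq:V4}
\end{equation}
\end{enumerate}
Condition (i) is collective breaking, and $V_4$ is the quartic that remains after the other fields $z$ have adjusted. Condition (ii) says that no singlet is dangerous. The gradient at $p$ of any $K_i$-invariant function lies in $N_i$ and is fixed by $L_i$, so it vanishes. Such a function is then stationary along the whole orbit. Hence the $i$th coupling alone generates neither a tadpole nor a Higgs mass, at any loop order.

The quartics of Refs.~\cite{ACKN,LSS,Bestest} are of this type, and so are ours. For $V_7$ every $N_i$ is the triplet. For $V_9$ the spaces $N_{1,2}$ are the $\eta$ direction, which is reversed by $Z$, and $N_3$ is spanned by $s$, which is rotated by $O(4)$.

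\medskip
\noindent{\bf Theorem.} \emph{Suppose that $\mathcal M$ carries a protected quartic. Then $\dim\mathcal M\ge7$, and $\dim\mathcal M\ge9$ if no Goldstone boson is an $SU(2)$ triplet. If $\dim\mathcal M=7$, then $\mathcal M$ is the round $S^7$ or $RP^7$, the Lie algebra of $G$ is $so(8)$, and the Goldstone bosons are a doublet and a real triplet.}
\medskip

We begin with a formula for the limit in Eq.~(\ref{eq:V4}). Let $c(t)=th+t^2z_i+O(t^3)$ be any curve in the $i$th orbit. The function $V_i$ is constant and stationary along $c$. Expanding it about $c(t)$ gives
\begin{equation}
V_i(th+t^2z)-V_i(0)=\frac{t^4}{2}\,(z-z_i)^Tm_i^2\,(z-z_i)+O(t^5),
\label{eq:master}
\end{equation}
where $m_i^2$ is the Hessian of $V_i$ at $p$. If the $z_i$ can all be chosen equal, then $V_4(h)\le0$. For a geodesic of the orbit, $z_i=b_i(h)/2$, where $b_i(h)\in N_i$ is the second fundamental form evaluated on $(h,h)$. This vector is quadratic in $h\in T_i$ and obeys $b_i(gh)=g\,b_i(h)$ for $g\in L_i$. A quartic therefore requires $b_i(h)\neq0$ for some $i$ and some $h\in\mathcal D$.

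Suppose now that there is no triplet and that $\dim\mathcal M\le8$. The real irreducible representations of $SU(2)$ of dimension at most four are the singlet, the triplet and the doublet. The tangent space is thus either two doublets, or one doublet and at most four singlets.

In the first case the center of $SU(2)$ acts as $-1$ on the whole tangent space. Then $b_i(h)=b_i(-h)=-b_i(h)$, and every $b_i$ vanishes.

In the second case $N_i$ consists of singlets. Since $SU(2)$ is transitive on the unit vectors of $\mathcal D$, we have $b_i(h)=|h|^2\nu_i$ on $\mathcal D$ for a fixed $\nu_i\in N_i$. If $\nu_i\neq0$, then $\dim T_i\le7$. For every $g\in L_i$, the four-dimensional subspaces $\mathcal D$ and $g\mathcal D$ of $T_i$ must then share a unit vector $u=gu'$, with $u,u'\in\mathcal D$. It follows that
\begin{equation}
\nu_i=b_i(u)=g\,b_i(u')=g\,\nu_i ,
\end{equation}
which contradicts (ii). So every $b_i$ vanishes on $\mathcal D$ in this case too.

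This proves the bound of nine. If there is a triplet, the dimension is at least $4+3$, which proves the bound of seven. It also shows that in dimension seven the tangent space is $\mathcal D\oplus\mathcal T$, with $\mathcal T$ a real triplet.

It remains to identify the seven-dimensional coset. Let $\mathfrak g_p\subset so(7)$ be the algebra of unbroken generators. We claim that it contains a doublet. If it did not, each $h\in\mathcal D$ would be the shift produced by a unique element $Y$ of the doublet part of the Lie algebra of $G$. By (i) and $SU(2)$ covariance, $Y$ would be a generator of every $K_i$. The curve $e^{tY}p$ would lie in every orbit, and Eq.~(\ref{eq:master}) would give $V_4(h)\le0$.

Now $so(7)=so(4)\oplus so(3)\oplus(\mathcal D\otimes\mathcal T)$. The first two summands have integer isospin, and the last contains isospins $1/2$ and $3/2$ once each. So $so(7)$ has exactly one doublet, and it lies in $\mathfrak g_p$. Its element labeled by $\epsilon\in\mathcal D$ sends $\phi\in\mathcal T$ to $i\phi^a\tau^a\epsilon$. For a unit vector $\phi$ these images span $\mathcal D$, and $SU(2)$ moves $\phi$ in two further directions. The orbit of $\phi$ under the unbroken group is therefore six-dimensional, and is the whole unit sphere of the tangent space.

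The only closed connected subgroups of $SO(7)$ that are transitive on $S^6$ are $G_2$ and $SO(7)$~\cite{MS}. The group $G_2$ is excluded, because in the decomposition $so(7)=\mathfrak g_2\oplus{\bf 7}$ the unique doublet lies in the ${\bf 7}$. Thus $\mathfrak g_p=so(7)$ and $\dim G=28$. A compact $n$-manifold whose isometry group has dimension $n(n+1)/2$ is a round sphere or real projective space~\cite{Kobayashi}. This completes the proof.

The models of Sections~\ref{sec:triplet} and \ref{sec:singlet} attain the two bounds. The bound of nine is also attained with two doublets and a real singlet, by letting $s$ transform like $h$ in Eq.~(\ref{eq:V9}). The theorem counts all the Goldstone bosons of $\mathcal M$. It does not cover potentials that are stable because of the representation of a spurion rather than an unbroken symmetry, as in Ref.~\cite{DMS}.

The three ten-scalar spectra of Ref.~\cite{HW} can all be realized on $SU(6)/U(5)=CP^5$. Write its points as vectors $(H_1,H_2,S,z_0)\in\mathbb C^6$ of fixed length, modulo an overall phase, with the vacuum along $z_0$. Consider
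\begin{equation}
V=\lambda_1\big|z_0S+H_1^Ti\tau_2H_2\big|^2+\lambda_2\big|z_0S-H_1^Ti\tau_2H_2\big|^2 .
\end{equation}
Each quadratic form has a matrix proportional to a symmetric unitary one, so it is preserved by an $SO(6)\subset SU(6)$. The orbit of the vacuum is the quadric on which the form vanishes. Its normal direction is $S$, which is charged under the stabilizer, so (i) and (ii) hold. Integrating out $S$ gives $(4\lambda_1\lambda_2/\lambda_+)|H_1^Ti\tau_2H_2|^2$. For opposite doublet hypercharges these are the uneaten scalars and the quartic of Ref.~\cite{LSS}, obtained with ten Goldstone bosons instead of fourteen. For equal hypercharges $S$ is charged, which is the second spectrum.

For the third, regard $\mathbb C^6$ as the symmetric $3\times3$ matrices $W$, with the vacuum along $W_{33}$. For $j,k=1,2$, the entries $W_{j3}$ are a doublet and the $W_{jk}$ a complex triplet. Take $V_1\propto({\rm tr}W^\dagger W)^2-{\rm tr}(W^\dagger W)^2$, which is a sum of squared moduli of $2\times2$ minors. It is $SU(3)$ invariant and vanishes on the orbit $W_{jk}=W_{j3}W_{k3}/W_{33}$. Take $V_2$ to be its image under $W_{jk}\to-W_{jk}$. Both terms give the triplet a positive mass, and $b_1=-b_2\neq0$, so Eq.~(\ref{eq:master}) gives a positive quartic.

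\section{The gauge sector}
\label{sec:gauge}

We return to the two spheres. Gauge partners can be added by the two-site construction~\cite{Thaler,CTW,DRT}. We must check that it leaves Eqs.~(\ref{eq:div7}) and (\ref{eq:div9}) intact.

Introduce a matrix $U\in SO(N)$ and a unit vector $n$, with $U\to LUR^T$ and $n\to Rn$. We gauge all of $SO(N)_R$, with coupling $g_\rho$ and generators normalized to ${\rm tr}\,T^{A\,T}T^B=\delta^{AB}$. We also gauge the electroweak subgroup of $SO(N)_L\times U(1)_X$, where $U(1)_X$ acts only on fermions. The scalar Lagrangian is
\begin{equation}
\frac{f_1^2}{4}\,{\rm tr}\,(D_\mu U)^TD^\mu U+\frac{f_2^2}{2}\,(D_\mu n)^2-V(\Phi),
\qquad \Phi=f\,Un,\qquad \frac1{f^2}=\frac1{f_1^2}+\frac1{f_2^2}.
\end{equation}
The $N(N-1)/2$ additional Goldstone bosons are eaten, so the physical scalars are exactly the seven or nine in $\Phi$.

In Landau gauge the one-loop quadratic divergence is
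\begin{equation}
\frac{\Lambda^2}{32\pi^2}\left[\Delta_UV+\Delta_nV+3\,{\rm tr}M_V^2-12\,{\rm tr}M_FM_F^\dagger\right],
\label{eq:total}
\end{equation}
where $M_V^2$ and $M_F$ are the vector and quark mass matrices. Acting on a function of $Un$, the Laplacians $\Delta_U$ and $\Delta_n$ both reduce to the Laplacian of the unit sphere, with coefficients $1/f_1^2$ and $1/f_2^2$. Their sum is the operator $\Delta$ of Eq.~(\ref{eq:quad}). The scalar loops therefore cancel as before.

For the vector loops we rotate the background to $U=1$. Then $n$ enters $M_V^2$ only through the $SO(N)_R$ block, which is
\begin{equation}
m_\rho^2+(m_a^2-m_\rho^2)\,\Pi(n),\qquad m_\rho^2=\tfrac12g_\rho^2f_1^2,\qquad m_a^2=\tfrac12g_\rho^2(f_1^2+f_2^2).
\end{equation}
Here $\Pi(n)$ projects on the $N-1$ generators broken by $n$. Neither ${\rm tr}M_V^2$ nor ${\rm tr}M_V^4$ depends on $n$, so the vector loops give a finite potential.

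Integrating out the heavy vectors, an electroweak gauge boson with generator $t$ and coupling $g$ acquires the field-dependent self-energy
\begin{equation}
g^2|t\Phi|^2\,\frac{m_\rho^2m_a^2}{(p^2+m_\rho^2)(p^2+m_a^2)} .
\end{equation}
To leading order in $g^2$ the potential is $3/(32\pi^2)$ times the integral of this over $p^2$, summed over generators. The coefficient of $H^\dagger H$ is
\begin{equation}
\mu_g^2=\frac{3(3g^2+g'^2)}{64\pi^2}\,F(m_\rho^2,m_a^2),\qquad F(x,y)=\frac{xy}{y-x}\log\frac yx .
\end{equation}
For $N=8$ there is also a positive contribution to $m^2$. For $N=10$ there is no tadpole for $\eta$ at this order.

\section{The top Yukawa coupling}
\label{sec:top}

We add a vector-like pair of colored Weyl fermions $\Psi$ and $\Psi^c$, which are vectors of $SO(N)_R$ with $U(1)_X$ charges $\pm2/3$. The third-generation doublet $q$ is embedded in a vector of $SO(N)_L$ as $Eq$. The $N\times2$ matrix $E$ maps it isometrically onto the hypercharge $-1/2$ doublet in the complexified $h$ directions, so that $\Phi^TEE^\dagger\Phi=H^\dagger H$. The couplings are
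\begin{equation}
y_1f\,t^c\,n^T\Psi+m_\Psi\,\Psi^{cT}\Psi+y_2f\,\Psi^{cT}U^TEq+{\rm h.c.}
\end{equation}
In the background $U=1$, with rows $(\Psi^c,t^c)$ and columns $(\Psi,q)$,
\begin{equation}
M_F=\begin{pmatrix}m_\Psi&y_2fE\\ y_1f\,n^T&0\end{pmatrix},
\qquad
M_FM_F^\dagger=\begin{pmatrix}m_\Psi^2+y_2^2f^2EE^\dagger&m_\Psi y_1f\,n\\ m_\Psi y_1f\,n^T&y_1^2f^2\end{pmatrix}.
\end{equation}
Set $m_T^2=m_\Psi^2+y_1^2f^2$ and $m_Q^2=m_\Psi^2+y_2^2f^2$. Since $EE^\dagger$ is a projector, the upper block is easily inverted, and
\begin{equation}
\det(p^2+M_FM_F^\dagger)\propto p^2(p^2+m_T^2)(p^2+m_Q^2)+y_t^2m_T^2m_Q^2\,H^\dagger H,
\qquad y_t=\frac{y_1y_2f\,m_\Psi}{m_Tm_Q},
\end{equation}
up to a field-independent factor. The light root identifies $y_t$ as the top Yukawa coupling. The field-dependent term is suppressed by $1/p^6$ at large momentum, so the one-loop potential $-6\int d^4p\,(2\pi)^{-4}\log\det(p^2+M_FM_F^\dagger)$ is finite up to a constant. It depends only on $H^\dagger H$, with leading coefficient
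\begin{equation}
\mu_t^2=-\frac{3y_t^2}{8\pi^2}\,F(m_T^2,m_Q^2).
\end{equation}

We have now shown that no term of Eq.~(\ref{eq:total}) produces a Higgs mass or a tadpole. The gauge and top contributions are moreover finite, whereas in Ref.~\cite{LSS} they diverge logarithmically. Quadratic divergences involving two different couplings appear at two loops, as in other little Higgs models. The light fermions can be given ordinary Yukawa couplings to $H$, which are too small to matter here.

\section{Vacuum Stability and UV completions}
\label{sec:uv}

In Ref.~\cite{LSS} the quartic is induced by gauge loops, and the stability of the vacuum depends on the sign of a coefficient fixed at the cutoff. Our $\lambda_1$, $\lambda_2$ and $m^2$ are independent couplings. For positive values the vacuum we have used is a global minimum.

Every term of $V_7$ is non-negative. A zero requires $\phi=0$, and there $f^3-C_i=\frac12(f-\sigma)^2(2f+\sigma)$. The only zero is thus $\sigma=f$. Now add a small term $\mu^2H^\dagger H$ with $\mu^2<0$, as the top loop provides. By compactness the global minimum stays near $\sigma=f$, where Eq.~(\ref{eq:V7exp}) applies. It has $v^2\equiv\langle h^2\rangle\simeq-\mu^2/\lambda$ and $\phi$ parallel to $J$, so electromagnetism is unbroken.

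For the singlet model the minimization is exact. Up to a constant,
\begin{equation}
V_9+\mu^2H^\dagger H=\lambda_+\Big(\eta\sigma+\frac{\lambda_-}{\lambda_+}X\Big)^2+\lambda\Big(X+\frac{\mu^2}{2\lambda}\Big)^2+\frac12(m^2+\mu^2)s^2 .
\end{equation}
Suppose that $-m^2<\mu^2<0$. The three terms vanish together at $s=0$ and $v^2=-\mu^2/\lambda$, provided that $(1+|\lambda_-|/\lambda_+)v^2\le f^2$. The solutions for $(\eta,\sigma)$ are related by the symmetries $\eta\leftrightarrow\sigma$ and $(\eta,\sigma)\to-(\eta,\sigma)$.

The singlet model also has a renormalizable completion, which replaces Sections~\ref{sec:gauge} and \ref{sec:top} by the twin mechanism~\cite{CGH}. Models with more than two copies of the standard model appear in Refs.~\cite{FV,CKL,ACL}. Twin models with a mass-free tree-level quartic appear in Refs.~\cite{CNPP,GK}, and they have two electroweak doublets. The following model needs only one.

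Take four copies of the standard model, with doublets $H_1=H$, $H_2$, $H_3$ and $H_4$. Impose the $Z_2\times Z_2$ symmetry of double transpositions of the copies. With $x_a=H_a^\dagger H_a$, define
\begin{align}
Q_0&=x_1+x_2+x_3+x_4, & Q_1&=x_1-x_2+x_3-x_4,\nonumber\\
Q_2&=x_1-x_2-x_3+x_4, & Q_3&=x_1+x_2-x_3-x_4 .
\end{align}
These carry the four characters of $Z_2\times Z_2$. The most general invariant renormalizable potential, together with one soft term, is
\begin{equation}
V=\lambda_0\big(Q_0-\tfrac12f^2\big)^2+\lambda_1Q_1^2+\lambda_2Q_2^2+\lambda_3Q_3^2+m^2x_2 .
\label{eq:twin}
\end{equation}
Identify $H_2$ with $s$ and write $|H_{3,4}|=(\sigma\pm\eta)/2$. Then $Q_0=\Phi^2/2$, and $Q_{1,2}$ are the operators of Section~\ref{sec:singlet}. For $\lambda_0>0$ and $\lambda_3=0$, minimizing over $x_3+x_4$ gives exactly $V_9$. The doublets $H_3$ and $H_4$ have equal expectation values, and $H$ is massless with quartic $4\lambda_1\lambda_2/\lambda_+$.

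In this theory the quadratic divergences are under control to all orders. The only gauge-invariant operators of dimension two are the $x_a$. A diagram containing the soft term contributes at most a logarithmic divergence to their coefficients. Every other diagram respects $Z_2\times Z_2$, and the only invariant combination is $Q_0$. All quadratic divergences are therefore absorbed into $f^2$, and at fixed $f$ the Higgs mass has none at any loop order. The scale $f$ itself remains sensitive to the cutoff, as in any linear twin Higgs model.

We must still check that $\lambda_3$ can be small. At $x_2=0$ and $Q_0=f^2/2$ we have $Q_3=2x_1-f^2/2$, so to first order this coupling gives $\mu^2=-2\lambda_3f^2$. Denoting derivatives with respect to the $x_a$ by subscripts, the scalar mass matrix satisfies
\begin{equation}
{\rm tr}M_S^4=4\sum_aV_a^2+4\sum_aV_aV_{aa}x_a+4\sum_{a,b}V_{ab}^2\,x_ax_b .
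\end{equation}
At $\lambda_3=0$ only the last sum contains $Q_3^2$, and its coefficient is $32\lambda_1\lambda_2$. Scalar loops contribute $\frac12{\rm tr}M_S^4$ to $16\pi^2\,dV/d\log M$. Top and gauge loops contribute their standard model values times $\sum_ax_a^2=\frac14\sum_jQ_j^2$. If $\lambda_3$ vanishes at the cutoff, the leading logarithm is therefore
\begin{equation}
\mu^2=-2\lambda_3f^2=\frac{f^2}{16\pi^2}\left[16\lambda_1\lambda_2-\frac32y_t^4+\frac{3}{32}\big(2g^4+(g^2+g'^2)^2\big)\right]\log\frac{\Lambda^2}{M^2}.
\end{equation}
The first term agrees with the $m_\eta^2$ term of $\mu_s^2$ in Section~\ref{sec:singlet}. The Higgs mass is loop suppressed while the quartic is not, and every partner particle is neutral under the standard model.

\section{Phenomenology}
\label{sec:pheno}

Both models can reduce to the one-doublet standard model below the scale $f$, so no second doublet is present to mediate flavor-changing neutral currents. The singlet model has no charged scalars at all. If the tree-level quartic dominates the Higgs mass $m_h$, the inequality $\lambda\le\lambda_+$ gives
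\begin{equation}
m_\eta\gtrsim m_h\,\frac fv,\qquad m_\phi\gtrsim\sqrt3\,m_h\,\frac fv .
\end{equation}

At the two-derivative level the singlet model has $\rho=1$. In the triplet model the expectation value of $\phi$ gives
\begin{equation}
\delta\rho=\frac{4\langle\phi\rangle^2}{v^2}=\Big(\frac{\lambda_-}{\lambda_++\kappa}\Big)^2\frac{v^2}{3f^2}.
\end{equation}
This vanishes for $\lambda_1=\lambda_2$, where $\phi\to-\phi$ is an exact symmetry of the two-site theory. The twelve-Goldstone model of Ref.~\cite{HW}, by contrast, violates custodial symmetry already in its kinetic term. For $\lambda_1=\lambda_2$, and neglecting mixing with the heavy vectors and any radial mode, both of our models rescale the Higgs couplings to $W$ and $Z$ by $\sqrt{1-v^2/f^2}$.

The minimality we have proved concerns the scalar sector only. The two-site theories contain 28 or 45 heavy vectors and a full multiplet of colored fermions, and bounds on these fermions translate into a tuning of $\mu_t^2$, as in other little Higgs models. The twin completion has no new colored or electroweak states, but its three hidden sectors must be much colder than ours, or their light states must be removed. We have not carried out a fit to collider or cosmological data.

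\end{document}
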